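# Ergodicity of kinetic Langevin dynamics with arbitrary Lévy noise: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider kinetic Langevin dynamics in a confining, possibly singular potential, driven by any Lévy process with no deterministic projection. We prove that it is ergodic in total variation if and only if the noise has a logarithmic moment, and exponentially ergodic if and only if the noise has a moment of some positive order. In $\mathbb R^d$, and for Lennard-Jones or Coulomb particles in dimension at least two, nothing else is required of the noise. For analytic potentials we also treat symmetric noise confined to a subspace: subject to the same moment conditions, it is ergodic exactly when Brownian noise in that subspace is.

## 1. Introduction and results

Let $L$ be a Lévy process in $\mathbb R^d$, let $\gamma>0$, and consider
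$$dX_t=V_t\,dt,\qquad dV_t=-\gamma V_t\,dt-\nabla U(X_t)\,dt+dL_t. \tag{1}$$
Which noises $L$ make $Z=(X,V)$ ergodic?

### Previous results

- Bao and Wang [1] proved exponential ergodicity in a Wasserstein-type distance. Their coupling needs the Lévy measure $\nu$ to overlap with its small translates. For (1) they assume $\nu(dw)\ge c|w|^{-d-\theta_0}1_{\{0<w_1\le1\}}dw$.
- Bao, Fang and Wang [2] obtained exponential ergodicity in weighted total variation for Lennard-Jones and Coulomb systems, with independent rotationally invariant stable noises on the particles. They leave general jump noise open [2, Remark 1.2(iii)].
- Batisse, Guillin, Nectoux and Wu [3] allow discontinuous drifts. Their ergodic theorem also assumes rotationally invariant stable noise. See [4] for $L^2$ results with stable noise.
- Nersesyan and Raquépas [5] treat compound Poisson noise whose jumps have a density on a subspace, under controllability hypotheses.
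- Kulik [6] allows singular Lévy measures, but assumes a full-rank condition along trajectories and an accessibility condition. For first-order dissipative equations in dimension one, he shows that any nonzero $\nu$ with a power moment suffices.

### Setting

The state space is $E=O\times\mathbb R^d$, where $O\subset\mathbb R^d$ is open. We assume throughout:

**(U)** $U\in C^1(O)$ is nonnegative, has compact sublevel sets, and $\nabla U$ is locally Lipschitz. There are $G\in C^1(O;\mathbb R^d)$ and $A>0$ such that, for all $v\in\mathbb R^d$,
$$|G|^2\le A(1+U),\qquad \langle (\nabla G)v,v\rangle\le A|v|^2,\qquad \langle G,\nabla U\rangle\ge U/A-A .$$

This covers the double wells of [1] and the Lennard-Jones and Coulomb systems of [2] (see Section 7). Put $h=(1+U(x)+|v|^2/2)^{1/2}$.

Let $(b,Q,\nu)$ be the Lévy triplet of $L$. Define
$$D=(\operatorname{supp}\nu\cup\operatorname{Ran}Q)\setminus\{0\},$$
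and let $\mathcal C$ be the cone of finite nonnegative combinations of elements of $D$. We call $L$ *non-degenerate* if $D$ spans $\mathbb R^d$. Equivalently, $\langle\xi,L\rangle$ is not deterministic for any $\xi\ne0$.

For singular potentials we need a connectivity condition.

**(G)** Any two points of $O$ can be joined to a common point by polygonal paths in $O$ whose oriented edges lie in $\mathcal C$.

For non-degenerate $L$, this is automatic when $O=\mathbb R^d$, and when $O$ is the set of non-colliding configurations of particles in dimension at least two (Section 7).

Write $P_t$ for the transition kernel and $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$. We call (1) *ergodic* if there is a probability measure $\pi$ with $\|P_t(z,\cdot)-\pi\|\to0$ for every $z\in E$. We call it *exponentially ergodic* if this distance is at most $C(z)e^{-\lambda t}$ for some $\lambda>0$.

**Theorem 1.** *Assume (U) and (G), and let $L$ be any non-degenerate Lévy process.*

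*(a) An invariant probability measure $\pi$ exists if and only if $\int_{|w|>1}\log|w|\,\nu(dw)<\infty$. In that case (1) is ergodic, and $\pi$ is unique and absolutely continuous.*

*(b) Equation (1) is exponentially ergodic if and only if $\int_{|w|>1}|w|^\alpha\nu(dw)<\infty$ for some $\alpha\in(0,1]$. In that case there are $C,\lambda>0$ with*
$$\sup_{|\varphi|\le h^\alpha}|P_t\varphi(z)-\pi(\varphi)|\le C\,h(z)^\alpha e^{-\lambda t}\qquad(z\in E,\ t\ge0).$$

Non-degeneracy cannot be weakened. If $\langle\xi,L\rangle$ is deterministic and $U=|x|^2/2$, then $(\langle\xi,X\rangle,\langle\xi,V\rangle)$ follows an injective deterministic flow, so (1) is not ergodic.

For degenerate noise the answer therefore depends on $U$. Let $S\subset\mathbb R^d$ be a subspace. Say that $L$ is *two-sided in $S$* if it takes values in $S$ and $\mathcal C=S$. Every symmetric Lévy process is two-sided in $\operatorname{span}D$. Let $\mathfrak L$ be the Lie algebra generated by the vector fields
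$$f(x,v)=(v,-\gamma v-\nabla U(x)),\qquad g_s=(0,s)\quad(s\in S).$$

**Theorem 2.** *Assume (U), with $U$ real-analytic. For any subspace $S$, the following are equivalent.*

*(i) Equation (1) is ergodic for some $S$-valued Lévy process.*

*(ii) There is a point $z_*$ with $\mathfrak L(z_*)=\mathbb R^{2d}$ that is approximately reachable from every point of $E$ by $\dot z=f(z)+g_{u(t)}$, with bounded $S$-valued controls $u$.*

*(iii) Conclusions (a) and (b) of Theorem 1 hold for every Lévy process that is two-sided in $S$.*

### What is new

Theorem 1 removes all assumptions of density, symmetry, small-jump activity, rank and controllability, and its conditions on the noise are necessary. For instance, $L$ may consist of $d$ independent Poisson processes. Theorem 2 shows that, for analytic potentials, ergodicity under symmetric noise depends only on the span and the tails of the noise. Unlike [1, 3], we treat only linear friction, and we give no explicit value for $\lambda$.

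The strong Feller property and topological irreducibility, which [1] asks about, both fail in this generality. The first fails for compound Poisson noise. For the second, take $d=1$, $\gamma=2$, $U=x^2/2$ and $L_t+ct$ nondecreasing. Then $\{x+v\ge-c\}$ is invariant.

We prove instead the local Dobrushin condition:

**(LD)** For every compact $K\subset E$ there are $T,\delta>0$ such that $\|P_t(z,\cdot)-P_t(z',\cdot)\|\le1-\delta$ for all $z,z'\in K$ and $t\ge T$.

The difficulty is already visible for kicks in $\mathbb Z^d$. Modulo $\mathbb Z^d$, the quantity $V+\gamma X$ changes only through the force, and the force may be constant on large regions. Our main idea is that confinement alone resolves this. Under sparse kicks the state stays bounded, so the time integral of the force must cancel the total impulse up to a bounded error. Brouwer's theorem then shows that varying the kick times moves this integral over an arbitrarily large cube.

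We borrow the use of jump times as the source of smoothness from Kulik [6]. The covering property in Section 3 is a form of solid controllability [5, 7].

## 2. Energy estimates

We also regard $f$ as a derivation. Call $\varphi\in C^1(E)$ *tame* if its first and second derivatives in $v$ are continuous and bounded. The function $h$ is tame and $1$-Lipschitz in $v$, and
$$fh=-\gamma|v|^2/(2h)\in[-\gamma h,0].$$

**Lemma 3.** *There is a tame function $R$ with $h\le R\le2h$ and $fR\le-cR+C$ for some $c,C>0$.*

*Proof.* Let $W=h^2+\varepsilon\langle G,v\rangle$. For small $\varepsilon$ we have $h^2/2\le W\le 3h^2/2$, and
$$\begin{aligned}fW&=-\gamma|v|^2+\varepsilon\langle(\nabla G)v,v\rangle-\varepsilon\gamma\langle G,v\rangle-\varepsilon\langle G,\nabla U\rangle\\&\le-(\gamma/2-\varepsilon A)|v|^2-(\varepsilon/A-\varepsilon^2\gamma A/2)U+C\le-2cW+C.\end{aligned}$$
Take $R=(2W)^{1/2}$. Then $\nabla_vR=(v+\varepsilon G)/R$ and $\nabla_v^2R=(I-\nabla_vR\otimes\nabla_vR)/R$ are bounded. ∎

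Put $J_s=|\Delta L_s|1_{\{|\Delta L_s|>1\}}$. For tame $\varphi$ and real $\kappa$, Itô's formula gives
$$e^{\kappa t}\varphi(Z_t)=\varphi(z)+\int_0^te^{\kappa s}\big[(\kappa\varphi+f\varphi)(Z_s)+O(1)\big]ds+\int_0^te^{\kappa s}dM_s+\sum_{s\le t}e^{\kappa s}O(J_s).\tag{2}$$
Here $M$ is a martingale with $d\langle M\rangle_t\le C\,dt$, and the constants do not depend on $z$.

Take $\varphi=R$ and $\kappa=c$, first up to exit times from compact sets. This shows that the solution never leaves $E$ or explodes, and that
$$R(Z_t)\le e^{-ct}R(z)+C+N_t+C\sum_{s\le t}e^{-c(t-s)}J_s,\qquad \mathbb EN_t^2\le C.\tag{3}$$

Now replace $L$ by a deterministic path $\ell$ whose variation on each unit interval is at most $a$, counting $\ell(0)$ as a jump. Then $dR\le(-cR+C)dt+C|d\ell|$, so
$$\sup_{t}R(Z_t)\le R(z)+C(1+a).\tag{4}$$

**Lemma 4.** *If (1) is ergodic, then $\pi$ is absolutely continuous.*

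*Proof.* For a fixed noise path, $z\mapsto Z_t$ is injective with locally Lipschitz inverse, as one sees by solving the equation backwards. So preimages of null sets are null. By Fubini's theorem, $\mu P_t$ is absolutely continuous whenever $\mu$ is. Finally, $\mu P_t\to\pi$ in total variation. ∎

## 3. A deterministic criterion for (LD)

### 3.1 A weak norm on noise paths

For a driving path $\ell$, put $p=v+\gamma x-\ell$. Equation (1) becomes
$$\dot x=p-\gamma x+\ell(t),\qquad\dot p=-\nabla U(x),\qquad p_0=v_0+\gamma x_0.\tag{5}$$
This makes sense for any $\ell\in L^1([0,T];\mathbb R^d)$. Write $Y_T(z,\ell)=(x_T,p_T)$ when the solution exists on $[0,T]$, and set
$$[\ell]=\sup_{t\le T}\Big|\int_0^t\ell(s)\,ds\Big|.$$

**Stability.** *Suppose the solutions for a set of pairs $(z,\ell)$ keep $x$ in a fixed compact subset of $O$. Then $Y_T$ is defined and Lipschitz on a uniform neighbourhood of that set, for the norm $|z|+[\ell]$.*

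To see this, replace $\nabla U$ by a globally Lipschitz field that agrees with it near the compact subset, and apply Gronwall's lemma to the integrated form of (5). In particular, stability applies to every compact set of pairs at which $Y_T$ is defined.

### 3.2 Paths that the noise can imitate

For $\eta\in(0,1)$, decompose $L$ into independent parts:
$$L_t=b_\eta t+B_t+M^\eta_t+\Pi^\eta_t,\qquad b_\eta=b-\int_{\eta<|w|\le1}w\,\nu(dw).$$
Here $B$ is the Gaussian part, $M^\eta$ is the compensated sum of jumps of size at most $\eta$, and $\Pi^\eta$ is the sum of the other jumps.

The drift $b_\eta$ may diverge as $\eta\to0$. We cancel it with periodic kicks. By Carathéodory's theorem,
$$b-b_\eta=\sum_{j=1}^d\lambda_jw_j,$$
with $\lambda_j\ge0$ and $w_j$ in the support of $\nu|_{\{\eta<|w|\le1\}}$. If that measure vanishes, take all $\lambda_j$ and $w_j$ to be zero. Writing $\{\cdot\}$ for the fractional part, put
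$$\omega_\eta(t)=b_\eta t+\sum_jw_j\lfloor\lambda_jt\rfloor=bt-\sum_jw_j\{\lambda_jt\}.$$

Choose a sequence $\eta\to0$ along which each $w_j$ converges and each $\lambda_j$ converges in $[0,\infty]$. If $\lambda_j\to\lambda<\infty$, then $\{\lambda_jt\}\to\{\lambda t\}$ in the norm $[\cdot]$. If $\lambda_j\to\infty$, the limit is $1/2$.

We obtain a path $\omega$ on $[0,\infty)$ such that $[\omega_\eta-\omega]\to0$ along the sequence, for every $T$. *The variation of $\omega$ on unit intervals is uniformly bounded.* If $L$ is $S$-valued, so is $\omega$. We fix $\omega$ from now on.

Given a list $e_1,\dots,e_n\in D$, with repetitions allowed, and times $\tau\in[0,T]^n$, define the *kick path*
$$\ell^\tau=\omega+\sum_{j=1}^ne_j1_{[\tau_j,T]}.$$
The map $\tau\mapsto\ell^\tau$ is Lipschitz for $[\cdot]$. A kick placed at time $T$ has no effect on $Y_T$.

**Lemma 5.** *Fix $T$, a list in $D$, and $\varepsilon>0$. On some probability space there is a jointly measurable family of random paths $(L^\tau)_{\tau\in[0,T]^n}$ such that:*

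1. *for each $\tau$, the law of $L^\tau$ is absolutely continuous with respect to that of $L|_{[0,T]}$;*
2. *$[L^\tau-\ell^\tau]\le\varepsilon$ for all $\tau$;*
3. *$[L^\tau-L^{\tau'}]\le C|\tau-\tau'|$, with $C$ deterministic;*
4. *the final value $L^\tau_T$ does not depend on $\tau$.*

*Proof.* Take $\eta<\min_j|e_j|$ in the chosen sequence, so small that $[\omega_\eta-\omega]\le\varepsilon/4$ and the event $\{\sup_{t\le T}|M^\eta_t|\le\varepsilon/(8T)\}$ has positive probability. The latter is possible by Doob's inequality. The corresponding event for $B$ also has positive probability. Start from the path $b_\eta t+B_t+M_t^\eta$ conditioned on these two events, and let $\delta\in(0,1)$.

Consider each jump of $\omega_\eta$ in $[0,T]$, counting the terms $w_j\lfloor\lambda_jt\rfloor$ separately, and each kick $(e_j,\tau_j)$ with $e_j\in\operatorname{supp}\nu$. If its size is $w$ and its time is $t$, add a jump as follows:

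- its time is $(1-\delta)t+\delta T\chi$, with $\chi$ uniform on $[0,1]$;
- its size is drawn from the normalized restriction of $\nu$ to $\{w':|w'|>\eta,\ |w'-w|<\delta\}$.

All these random variables are independent, and the same ones are used for every $\tau$. The joint law of the resulting points is absolutely continuous with respect to a power of $dt\otimes\nu|_{\{|w|>\eta\}}$. So the law of this jump path is absolutely continuous with respect to that of $\Pi^\eta$.

Each remaining $e_j$ lies in $\operatorname{Ran}Q$. For it, add to $B$ the Cameron–Martin shift
$$t\mapsto e_j\min\{1,(t-(1-\delta)\tau_j)_+/(\delta T)\}.$$

This defines $L^\tau$ and proves property 1. Property 2 holds for small $\delta$. Changing $\tau$ only translates finitely many bounded jumps and ramps in time, which gives property 3. All of them are complete by time $T$, which gives property 4. ∎

### 3.3 The criterion

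Let $T>0$ and $\bar y\in\mathbb R^{2d}$, and let $|\cdot|_*$ be a norm on $\mathbb R^{2d}$ with closed unit ball $\Theta$. We say that $z$ **covers** $(T,\bar y,|\cdot|_*)$ if there are a list in $D$ and a Lipschitz map $\tau:\Theta\to[0,T]^n$ such that
$$|Y_T(z,\ell^{\tau(\theta)})-\bar y-\theta|_*\le\tfrac14\qquad\text{for all }\theta\in\Theta .$$

**Proposition 6.** *If every two points of $E$ cover a common triple, then (LD) holds.*

*Proof.* Let $z,z'$ cover a common triple, through maps $\tau,\tau'$. We may assume that they use the same list: concatenate the two lists and place unused kicks at time $T$.

Apply Lemma 5 with small $\varepsilon$. By stability, for all $\zeta$ near $z$, the random map $\Phi(\theta)=Y_T(\zeta,L^{\tau(\theta)})$ satisfies
$$|\Phi(\theta)-\bar y-\theta|_*\le\tfrac12 .$$
It is also Lipschitz, with a deterministic Euclidean constant $\Lambda$ independent of $\zeta$.

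If $|a|_*\le1/2$, then $\theta\mapsto a+\theta+\bar y-\Phi(\theta)$ maps $\Theta$ into itself. By Brouwer's theorem, $\Phi(\Theta)\supset\bar y+\frac12\Theta$. Hence
$$\operatorname{Leb}(\Phi^{-1}F)\ge\Lambda^{-2d}\operatorname{Leb}(F)\qquad\text{for Borel }F\subset\bar y+\tfrac12\Theta.\tag{6}$$

Choose $\theta$ uniformly in $\Theta$, independently of everything else. Let $\mathbb Q$ and $\mathbb Q'$ be the laws of $L^{\tau(\theta)}$ and $L^{\tau'(\theta)}$. Both paths end at the same random value $\xi$, which does not depend on $\theta$. The state at time $T$ is $(x_T,p_T-\gamma x_T+\xi)$.

Let $\mu_0$ be the law of $(x,p-\gamma x+\xi)$, where $(x,p)$ is uniform on $\bar y+\frac12\Theta$ and independent of $\xi$. Apply (6) conditionally on all the randomness except $\theta$. We obtain $\kappa>0$ such that
$$\mathbb Q(Z_T^\zeta\in\cdot)\ge\kappa\mu_0,\qquad \mathbb Q'(Z_T^{\zeta'}\in\cdot)\ge\kappa\mu_0$$
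for all $\zeta$ near $z$ and $\zeta'$ near $z'$.

Both $\mathbb Q$ and $\mathbb Q'$ are absolutely continuous with respect to the law $\mathbb P$ of $L$. So there is $\delta>0$ such that every event of $\mathbb Q$- or $\mathbb Q'$-probability at least $\kappa/2$ has $\mathbb P$-probability at least $\delta$.

For any Borel set $F$, one of $F$ and $F^c$ has $\mu_0$-mass at least $1/2$. That set has mass at least $\delta$ under both $P_T(\zeta,\cdot)$ and $P_T(\zeta',\cdot)$. Thus $\|P_T(\zeta,\cdot)-P_T(\zeta',\cdot)\|\le1-\delta$.

This distance is nonincreasing in time, so a finite cover of $K\times K$ gives (LD). ∎

## 4. Non-degenerate noise

**Proposition 7.** *Under the assumptions of Theorem 1, (LD) holds.*

*Proof.* Fix $z,z'\in E$. Primes denote objects associated with $z'$. Choose a basis $e_1,\dots,e_d\in D$, and let $\Gamma$ be the matrix with these columns.

**Step 1: matching $p$ by sparse kicks.** Let $T$ be a positive integer. For $m\in[0,T]^d$, let $\ell_m$ be the kick path with kicks $e_i$ at the times
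$$\min\{T,\ T-m_i+k\},\qquad k=0,\dots,T-1,\quad i=1,\dots,d.$$
These times are Lipschitz in $m$. Exactly $\lceil m_i\rceil$ kicks $e_i$ occur before $T$, and they are one time unit apart. Let $(x^m,p^m)$ be the corresponding solution of (5) from $z$.

By (4), on $[0,T)$ the position and velocity stay in a compact subset of $E$ that depends on *neither $m$ nor $T$*. Let $t\uparrow T$ in the identity $p=v+\gamma x-\ell_m$. We find that the Lipschitz map
$$F(m)=-\Gamma^{-1}\big(p^m_T+\omega(T-)\big)$$
satisfies
$$|F(m)-m|_\infty\le A_1,$$
with $A_1$ independent of $m$ and $T$. Enlarge $A_1$ so that the same bound holds for $F'$, and fix $T>2A_1$.

For $y\in[A_1,T-A_1]^d$, the map $m\mapsto y+m-F(m)$ sends $[0,T]^d$ into itself. By Brouwer's theorem, the image of $F$ contains $[A_1,T-A_1]^d$. The same holds for $F'$.

Call $m$ *bad* for $F$ if it lies on the boundary of the cube, or if $F$ has no invertible derivative at $m$. By Rademacher's theorem and the area formula, the bad points have null image. This also applies to $F'$. So there are points $m_*$ and $m_*'$, not bad for $F$ and $F'$ respectively, with $F(m_*)=F'(m_*')$. They give the same value $\bar p$ of $p_T$.

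Let $\mathsf J$ be the derivative of $m\mapsto p_T^m$ at $m_*$. Put $m(q)=m_*+\mathsf J^{-1}q$ and $x_*=x_T^{m_*}$. As $q\to0$,
$$p_T^{m(q)}=\bar p+q+o(|q|),\qquad x_T^{m(q)}\to x_*.\tag{7}$$
The same holds for $z'$, with the same $\bar p$ and some point $x_*'$.

**Step 2: choosing routes for $x$.** By (G), join $x_*$ and $x_*'$ to a common point by polygonal paths in $O$ with edges in $\mathcal C$. Replace each edge by a fine staircase, so that every edge is a positive multiple of a vector in $D$. Append to both paths the edges $\sigma e_1,\dots,\sigma e_d$, with $\sigma>0$ small. Call the common endpoint $\bar x$.

For $c\in\mathbb R^d$, change the last $d$ edges to $(\sigma+(\Gamma^{-1}c)_i)e_i$. Both paths then end at $\bar x+c$. Fix $\rho>0$ so small that, for $|c|\le\rho$, these coefficients are positive and the closed $2\rho$-neighbourhoods of the paths lie in one compact subset of $O$.

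Write the edges of the path from $x_*$ as $a_k(c)w_k$, $k=1,\dots,n$, with $w_k\in D$. Each $a_k$ is affine, and $0<a_k(c)\le a_+$ for a constant $a_+$.

By (7), choose $r>0$ such that, for $|q|\le r$,
$$|x_T^{m(q)}-x_*|\le\rho/8,\qquad|p_T^{m(q)}-\bar p-q|\le r/8,\tag{8}$$
and likewise for $z'$.

**Step 3: following the routes quickly.** Let $N$ be a large integer. For each $k$, add to $\ell_{m(q)}$ a burst of $N^k$ kicks $w_k$ at time $T-a_k(c)/N^k$. All kick times are Lipschitz in $(c,q)$. The primitive of the added path is
$$\beta(t)=\sum_{k=1}^n\big(a_k(c)-N^k(T-t)\big)_+w_k .$$
It vanishes for $t\le t_N:=T-a_+/N$, and $x_*+\beta(T)=\bar x+c$.

At a given time, let $k$ be the largest index whose term is nonzero. Then $T-t\le a_+/N^k$, so every earlier term is within $O(1/N)$ of its final value. Hence $x_*+\beta(t)$ stays within $O(1/N)$ of the polygonal path.

Put $\tilde x=x-\beta$. Then
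$$\dot{\tilde x}=p-\gamma x+\ell_{m(q)},\qquad\dot p=-\nabla U(x).$$
At time $t_N$ we have $(\tilde x,p)=(x_T^{m(q)},p_T^{m(q)})+O(1/N)$.

As long as $|\tilde x-x_*|\le\rho$ and $|p-\bar p|\le2r$, the point $x$ lies within $2\rho$ of the polygonal path. The two derivatives above are then bounded independently of $N$. Since $[t_N,T]$ has length $O(1/N)$, for large $N$ these inequalities persist up to time $T$. Uniformly in $(c,q)$, we get
$$Y_T=\big(x_T^{m(q)}+\beta(T),\ p_T^{m(q)}\big)+O(1/N).$$

Set $|(c,q)|_*=\max(|c|/\rho,|q|/r)$. By (8), for large $N$,
$$|Y_T-(\bar x,\bar p)-(c,q)|_*\le\tfrac14 .$$
So $z$ covers $(T,(\bar x,\bar p),|\cdot|_*)$. By the same construction, so does $z'$. Proposition 6 applies. ∎

## 5. Degenerate noise

In this section $U$ is analytic. We use three standard facts.

**(F1)** (Nagano [8]; see also [9].) The orbits of a Lie algebra $\mathfrak L$ of analytic vector fields are connected immersed submanifolds with tangent spaces $\mathfrak L(z)$. Hence an orbit is either open or Lebesgue-null. By uniqueness of solutions, a trajectory of a control-affine system with fields in $\mathfrak L$ stays in one orbit.

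**(F2)** If $\mathfrak J$ is an ideal of $\mathfrak L$, then $\dim\mathfrak J(z)$ is constant on orbits. Indeed, let $X\in\mathfrak L$ and $Y\in\mathfrak J$. The pull-back of $Y$ by $e^{tX}$, evaluated at $z$, is analytic in $t$. Its Taylor coefficients $(\operatorname{ad}X)^kY(z)/k!$ lie in $\mathfrak J(z)$. So the flows preserve the spaces $\mathfrak J(\cdot)$.

**(F3)** (Krener [10]; see the proof of [9, Theorem 8.1].) Suppose a family of smooth fields on an $n$-manifold generates a Lie algebra of rank $n$ everywhere. Then, for each point $y$, there are $X_1,\dots,X_n$ in the family such that $(t_1,\dots,t_n)\mapsto e^{t_nX_n}\cdots e^{t_1X_1}y$ has invertible derivative at some point with all $t_i>0$.

We use the linear coordinates $y=(x,v+\gamma x)$ on $E$. In these coordinates,
$$f(x,p)=(p-\gamma x,-\nabla U(x)),\qquad g_s=(0,s),\qquad k_s:=[g_s,f]=(s,0).$$
Equation (5) reads $\dot y=f(y)+k_{\ell(t)}$, and the physical state is $y_t+g_{\ell(t)}$.

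**Proof that (i) implies (ii).** The process started at $z$ stays in the $\mathfrak L$-orbit of $z$. By Lemma 4 this orbit cannot be null. So $\mathfrak L(z)=\mathbb R^{2d}$ for every $z$.

Take $z_*\in\operatorname{supp}\pi$. From any $z$, some $S$-valued noise path leads into a given neighbourhood of $z_*$ at some time $T$. Approximate this path in $L^1$ by Lipschitz $S$-valued paths with the same endpoints. By stability, their derivatives are the required controls. ∎

For the converse we need to approximate controls by kicks.

**Lemma 8.** *Let $L$ be two-sided in $S$, and let $\theta\mapsto\ell_\theta$ be Lipschitz from $\Theta$ into $L^1([0,T];S)$. For every $\varepsilon>0$ there are a list in $D$ and a Lipschitz map $\tau$ with $[\ell^{\tau(\theta)}-\ell_\theta]\le\varepsilon$ for all $\theta$.*

*Proof.* Since $\mathcal C=S$, there are finitely many $w_j\in D$ spanning $S$, and numbers $\mu_j>0$, with $\sum_j\mu_jw_j=0$.

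Extend $\ell_\theta-\omega$ by zero and mollify it in time, with a kernel supported in the positive half-line. The error is small in $L^1$, uniformly in $\theta$, by compactness. So we may assume
$$\ell_\theta(t)-\omega(t)=\sum_ja_j(\theta,t)w_j,$$
where each $a_j$ is Lipschitz and $a_j(\theta,0)=0$.

For large $N$, put $\phi_j=N\mu_jt+a_j(\theta,t)+\frac12$. Then $\partial_t\phi_j=N\mu_j+O(1)\ge1$. For each positive integer $i\le\max_{\theta,t}\phi_j$, place a kick $w_j$ at the time when $\phi_j(\theta,\cdot)$ reaches $i$, or at $T$ if it never does. These times are Lipschitz in $\theta$.

For $t<T$, the relation $\sum_j\mu_jw_j=0$ gives
$$\ell^{\tau(\theta)}-\ell_\theta=\sum_jw_j\big(\tfrac12-\{\phi_j\}\big).$$
Insert $1=\partial_t\phi_j/(N\mu_j)+O(1/N)$ and change variables. The primitive of the right side is then seen to be $O(1/N)$. ∎

**Proposition 9.** *If (ii) holds and $L$ is two-sided in $S$, then (LD) holds.*

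*Proof.* Jumps of fixed size do not let us vary the state freely along the fields $g_s$. We first show that these directions are recovered from brackets.

**Step 1: the ideal $\mathfrak J=[\mathfrak L,\mathfrak L]$ has full rank.** The orbit of $z_*$ is open, and by (ii) every orbit meets it. So $E$ is a single orbit, and $\mathfrak L$ has full rank everywhere.

For small $u\in S$, the function $U-\langle u,\cdot\rangle$ has a local minimum, because $U$ has compact sublevel sets. Hence $f+g_u$ vanishes somewhere. At that point the ideals $\mathfrak J$ and $\mathfrak J+\mathbb R(f+g_u)$ have the same rank. By (F2), they have the same rank everywhere.

Thus $f(y)+g_u\in\mathfrak J(y)$ for all $y$ and all small $u\in S$. It follows that $f(y)$ and every $g_s$ lie in $\mathfrak J(y)$. Therefore $\mathfrak J(y)=\mathfrak L(y)=\mathbb R^{2d}$.

**Step 2: local exact control of (5).** Let $\mathfrak J'$ be the ideal generated by the $k_s$ in the Lie algebra generated by $f$ and the $k_s$. The derivation $\operatorname{ad}g_s$ sends $f$ to $k_s$ and annihilates every $k_{s'}$, so it preserves $\mathfrak J'$. Hence $\mathbb Rf+\{g_s:s\in S\}+\mathfrak J'$ is a Lie algebra containing $\mathfrak L$, and all its brackets lie in $\mathfrak J'$. This gives $\mathfrak J\subset\mathfrak J'$.

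Consequently the fields $\partial_t+f+k_s$, $s\in S$, generate a Lie algebra of rank $2d+1$ on $E\times\mathbb R$. Apply (F3) at $(z_*,0)$, followed by the implicit function theorem. We obtain a neighbourhood $\mathcal N$ of $z_*$, a ball $\mathcal B$ with centre $y_1$ and radius $r$, and an open interval $I$ with the following property.

*System (5) can be steered from any point of $\mathcal N$ to any point of $\mathcal B$ in any time $t\in I$. The control is piecewise constant, with fixed values in $S$ and with switching times that depend smoothly on the target.*

**Step 3: reaching a common point.** System (5) is invariant under $(y,\ell)\mapsto(y+g_s,\ell-s)$ for $s\in S$. Taking $\ell=\int_0^\cdot u$ in (ii), every point can be steered by (5) into $\mathcal N+g_s$ for some $s\in S$. From there it can be steered to $y_1+g_s$.

Apply this to $y_1$ itself. There are $s_0\in S$ and an open interval $I_0$ such that $y_1$ can be steered to any point of $\mathcal B+g_{s_0}$ in any time $t\in I_0$. Concatenating $n$ such loops, $y_1$ can be steered to
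$$y_1+g_{ns_0+s}\quad\text{in time }t,\qquad\text{for all } s\in S,\ |s|<nr,\ t\in nI_0 .$$
For large $n$, this freedom absorbs any fixed difference in arrival times and in $S$-translations. So any two points $z,z'$ can be steered to the same translate of $y_1$ at the same time.

One further loop, of fixed duration, reaches every point of a closed ball. Its control is Lipschitz in the target, as a map into $L^1$. By Lemma 8 and stability, $z$ and $z'$ cover a common triple. Proposition 6 applies. ∎

## 6. The moment conditions

**Proposition 10.** *Under (U) and (LD), statements (a) and (b) of Theorem 1 hold.*

*Proof.* **A logarithmic moment implies ergodicity.** Under this condition the $n$-th large jump has size $e^{o(n)}$ almost surely. So
$$\Xi_\kappa=\sum_{s>0}e^{-\kappa s}J_s<\infty\quad\text{a.s., for every }\kappa>0 .$$
The sum in (3) is stochastically dominated by $\Xi_c$. Hence $(P_t(z,\cdot))_{t\ge0}$ is tight for each $z$. Moreover, there is a compact $K$ with $\liminf_t\mu P_t(K)\ge3/4$ for every probability measure $\mu$.

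The semigroup is Feller by pathwise continuity in $z$. The Krylov–Bogoliubov theorem gives an invariant probability measure $\pi$.

Let $T,\delta$ be given by (LD) for $K$. The distance $a_t=\|P_t(z,\cdot)-\pi\|$ is nonincreasing. Write $P_t(z,\cdot)-\pi=a_t(\mu-\mu')$ with probability measures $\mu,\mu'$. For large $s$, both $\mu P_s$ and $\mu'P_s$ give $K$ mass at least $1/2$. Then $a_{t+s+T}\le(1-\delta/4)a_t$. So $a_t\to0$, and Lemma 4 gives absolute continuity.

**A power moment implies exponential ergodicity.** We follow Hairer and Mattingly [11]. Let $\mathcal V=R^\alpha$. By (3) and the subadditivity of $r\mapsto r^\alpha$,
$$P_t\mathcal V\le e^{-c\alpha t}\mathcal V+C_1 .$$
In particular $\pi(\mathcal V)\le C_1$.

Apply (LD) to $K=\{\mathcal V\le8C_1\}$, with $T$ so large that $e^{-c\alpha T}\le1/2$. Put $\beta=\delta/(2C_1)$ and $\|\mu\|_\beta=\int(1+\beta\mathcal V)\,d|\mu|$. With $\Sigma=\mathcal V(z)+\mathcal V(z')$,
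$$\|P_T(z,\cdot)-P_T(z',\cdot)\|_\beta\le2+\delta-2\delta1_{K\times K}(z,z')+\frac{\beta\Sigma}2\le\frac{2+3\delta}{2+4\delta}\,(2+\beta\Sigma).$$
The last inequality uses $\beta\Sigma\ge4\delta$ outside $K\times K$.

For a signed measure $\mu$ of total mass zero, integrate this against $\mu^+\otimes\mu^-/\mu^+(E)$. We see that $P_T$ strictly contracts such measures in $\|\cdot\|_\beta$. This gives the estimate in (b).

**An invariant measure implies a logarithmic moment.** Let $\psi_n(r)=-\log(1/r+1/n)$. This function is increasing and concave, with $\psi_n'\le1/r$ and $|\psi_n''|\le1/r^2$.

The function $\varphi=\psi_n(h)$ is bounded. Its first two $v$-derivatives and $f\varphi$ are bounded uniformly in $n$. Dynkin's formula under $\pi$ therefore gives
$$\int_{|w|>1}\int_E\big[\varphi(x,v+w)-\varphi(x,v)\big]\,d\pi\,\nu(dw)\le C,\tag{9}$$
with $C$ independent of $n$.

Put $G_n(w)=\psi_n(1+|w|)-\psi_n(1)\ge0$. Since $h\ge1$ is $1$-Lipschitz in $v$, concavity shows that the integrand in (9) is at least $-G_n(w)$.

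Choose a compact $K$ with $\pi(K)\ge3/4$. On $K$ we have $h(x,v+w)\ge c_K(1+|w|)$, so there the integrand is at least $G_n(w)-C_K$. The inner integral in (9) is thus at least $G_n(w)/2-C_K$. Since $G_n(w)\to\log(1+|w|)$, Fatou's lemma gives the logarithmic moment.

**Exponential ergodicity implies a power moment.** The chain with kernel $P_1$ is $\pi$-irreducible, aperiodic and geometrically ergodic. By [12, Proposition 2.1], there are a function $\mathcal W\ge1$ with $\pi(\mathcal W)<\infty$ and constants $C<\infty$, $q<1$ such that
$$|P_n\varphi-\pi(\varphi)|\le Cq^n\mathcal W\quad\pi\text{-a.e.},\qquad\text{whenever }|\varphi|\le\mathcal W .$$
Choose a compact $K$ with $\pi(\mathcal W1_{K^c})\le1/4$, and $n_0$ with $Cq^{n_0}\le1/4$. Then $P_{n_0}(\mathcal W1_{K^c})\le\mathcal W/2$ holds $\pi$-a.e. Iterating,
$$\mathbb P_\pi(Z_{jn_0}\notin K\text{ for }1\le j\le k)\le2^{-k}\pi(\mathcal W).\tag{10}$$

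Now use (2) with $\varphi=h$ and $\kappa=\gamma$, recalling that $\gamma h+fh\ge0$. For $s\le t$,
$$e^{\gamma s}h(Z_s)\ge h(z)-Ce^{\gamma t}-\sup_{r\le t}\Big|\int_0^re^{\gamma u}dM_u\Big|-Ce^{3\gamma t/2}\,\Xi_{\gamma/2}.$$
The variable $\Xi_{\gamma/2}$ is finite, because we have already proved the logarithmic moment. By Doob's inequality, for large $t$ the three subtracted terms total at most $e^{2\gamma t}$ with probability at least $1/2$, uniformly in $z$.

So if $h(z)\ge2e^{2\gamma t}$ and $t$ is large, the process avoids $K$ during $[0,t]$ with probability at least $1/2$. By (10), for large $k$,
$$\pi(h\ge2e^{2\gamma kn_0})\le2^{1-k}\pi(\mathcal W).$$
Hence $\pi(h^\alpha)<\infty$ for some $\alpha\in(0,1]$.

Finally, take $\varphi=(1/h+1/n)^{-\alpha}\le h^\alpha$. It is bounded, its first two $v$-derivatives are bounded uniformly in $n$, and $|f\varphi|\le\gamma\varphi$. Dynkin's formula gives
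$$\int_{|w|>1}\int_E\varphi(x,v+w)\,d\pi\,\nu(dw)\le C\,\pi(h^\alpha).$$
Letting $n\to\infty$ yields $\int_{|w|>1}|w|^\alpha\nu(dw)<\infty$. ∎

**Proof of Theorem 1.** Combine Propositions 7 and 10. ∎

**Proof of Theorem 2.** We proved that (i) implies (ii) in Section 5. Propositions 9 and 10 show that (ii) implies (iii). Applying (iii) to Brownian motion in $S$ gives (i). ∎

## 7. Examples

**Regular potentials.** Let $O=\mathbb R^d$, let $U\ge0$ have a locally Lipschitz gradient, and suppose
$$\langle x,\nabla U\rangle\ge c(|x|^2+U)-C.\tag{11}$$
Integration along rays gives $U\ge c'|x|^2-C$. So (U) holds with $G(x)=x$. Up to an additive constant, this includes every potential satisfying conditions $(\mathbf B_0)$ and $(\mathbf B_1)$ of [1] with $\lambda_2>0$. In particular it includes the polynomial and exponential double wells considered there.

**Singular particle systems.** For $N$ particles in $\mathbb R^n$, let
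$$U=\text{const}+\sum_iU_0(x_i)+\sum_{i<j}\phi(r_{ij}),\qquad r_{ij}=|x_i-x_j| .$$
Let $O$ be the set of configurations with distinct positions, taken in increasing order if $n=1$. Assume that:

- $U_0$ is a regular potential as in (11), and $|\nabla U_0|\le C(1+U_0)$;
- $\phi\in C^2(0,\infty)$, $\phi(0+)=\infty$, $-\phi'\ge c\phi$ near $0$, and $\phi'$ is bounded on $[1,\infty)$.

Lennard-Jones, Coulomb, Riesz and logarithmic interactions all qualify.

Following Lu and Mattingly [13], take $G=x-a\nabla\sum_{i<j}r_{ij}$ with $a>0$ small. Then $|G|\le|x|+C$, and $\nabla G\le I$ by convexity. Also $U\ge c'|x|^2-C$.

Put $n_{ij}=(x_i-x_j)/r_{ij}$. Since $x\mapsto x/|x|$ is monotone,
$$m_{ij}:=2+\sum_{k\ne i,j}\langle n_{ij},n_{ik}-n_{jk}\rangle\in[2,2N].$$
Direct computation gives
$$\langle G,\nabla U\rangle\ge\sum_i\big(\langle x_i,\nabla U_0(x_i)\rangle-aN|\nabla U_0(x_i)|\big)+\sum_{i<j}\phi'(r_{ij})(r_{ij}-am_{ij}).$$
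For small $a$, the first sum is at least $c'\sum_i(|x_i|^2+U_0(x_i))-C$. A pair with sufficiently small $r_{ij}$ contributes at least $ac\,\phi(r_{ij})$. For every other pair, both its contribution and $\phi(r_{ij})$ are $O(1+|x|)$. So (U) holds.

**Condition (G).** If $L$ is non-degenerate, then $\mathcal C$ has nonempty interior, and (G) holds in each of the following cases.

1. *$O^c$ is a finite, possibly empty, union of affine subspaces of codimension at least two.* The open set $(x+\operatorname{int}\mathcal C)\cap(x'+\operatorname{int}\mathcal C)$ is nonempty. Almost every point of it is joined to both $x$ and $x'$ by segments in $O$. This covers $O=\mathbb R^d$ and all the particle systems above with $n\ge2$.
2. *$O$ is connected and $\mathcal C=\mathbb R^d$.* This covers all non-degenerate symmetric noises on connected domains.
3. *$O$ is convex and $O+e\subset O$ for some $e\in\operatorname{int}\mathcal C$.* Use the common point $x+ke$, with $k$ a large integer. With $e=\pm(1,\dots,1)$, this covers particles on a line driven by independent copies of any non-deterministic Lévy process.

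**A chain kicked at one end.** Let
$$U=\sum_{i=1}^d(x_i^2-1)^2+\tfrac12\sum_{i=1}^{d-1}(x_{i+1}-x_i)^2,$$
which satisfies (11), and let $S$ be the first coordinate axis.

The equations for $i=d,\dots,2$ successively express $x_{i-1}$ as a polynomial in $x_d$ and its time derivatives. The state is thereby in bijection with $(x_d,\dot x_d,\dots,x_d^{(2d-1)})$, and every smooth function $x_d(t)$ arises from a control. By Hermite interpolation the system is exactly controllable. By (F1), condition (ii) of Theorem 2 holds.

Hence kicks of size $\pm1$, applied to the first oscillator alone at Poisson times, make this damped chain exponentially ergodic in total variation.
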